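\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs

\title{The Randomized Competitive Ratio of Online Weighted Throughput Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Randomized Online Weighted Throughput Maximization}
{\mbox{}}{}{}{}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Online algorithms}
\keywords{Online scheduling, interval scheduling, preemption, randomization}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
In \emph{weighted throughput maximization}, jobs with sizes, weights and deadlines arrive over time, and a preemptive scheduler earns the weights of the jobs that it finishes on time. Let $W$, $\Delta$ and $\kappa$ be the ratios between the largest and the smallest weight, size and density (weight per size), respectively. Canetti and Irani (STOC 1995) showed that, for jobs without slack, the best randomized competitive ratio lies between $\Omega(\sqrt{\log\mu/\log\log\mu})$ and $O(\log\mu)$, where $\mu=\min\{W,\Delta\}$.

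We close this gap: the ratio is $\Theta(\log\mu)$. For two of the three parameters we also determine the constant. In terms of $W$, the ratio for jobs without slack is exactly $1+\ln W$. In terms of $\kappa$, the ratio for arbitrary jobs is $(1+o(1))\ln\kappa$, which is the randomized counterpart of the classical deterministic single-machine ratio $(1+\sqrt\kappa)^2$. In terms of $\Delta$, the ratio for arbitrary jobs lies between $\frac1\pi\ln\Delta$ and $(1+o(1))\ln\Delta$. All our bounds hold on any number of identical machines.

The proofs share two features with those of Bampis, Escoffier, Schewior and Teiller for online multistage maximization: renewing offers whose values solve a recurrence, and abandoning a plan only for one that is more valuable by a fixed factor.
\end{abstract}

\section{Introduction}

An overloaded system cannot serve all of its requests and has to choose among them without knowing the future. When a request pays only on completion, every arrival poses a dilemma. Staying with the current request may mean missing a better one, and switching may waste the work already done. This situation arises in real-time computing~\cite{Baruah}, in call admission~\cite{AAP,CI} and in cloud computing~\cite{Lucier}. Its standard formulation is the following.

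\begin{definition}
\emph{(Weighted Throughput Maximization.)} There are $m$ identical machines and finitely many jobs. Job $j$ has
\begin{itemize}
\item a \emph{window} $I_j=[r_j,d_j)$ between its release date and its deadline;
\item a \emph{size} $p_j$ with $0<p_j\le|I_j|$;
\item a \emph{weight} $w_j>0$, and hence a \emph{density} $w_j/p_j$.
\end{itemize}
At any time, a machine processes at most one job and a job runs on at most one machine. Preemption and migration are free. Job $j$ is \emph{completed} if it is processed for $p_j$ time units within $I_j$. The \emph{value} of a schedule is the total weight of the completed jobs.
\end{definition}

An online algorithm learns of job $j$ at time $r_j$. Algorithms may be randomized, and the adversary is oblivious. An algorithm is \emph{$\alpha$-competitive} if there is a constant $\beta$ such that $\alpha\cdot\E[\ALG]\ge\OPT-\beta$ on every instance, where $\ALG$ is its value and $\OPT$ is the optimal value. The algorithms that we design have $\beta=0$ and never migrate a job. Our lower bounds allow any $\beta$ as well as migration.

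We distinguish instances by the freedom that the windows leave.

\begin{definition}
\emph{(Types of windows.)}
\begin{itemize}
\item \emph{Tight windows:} $|I_j|=p_j$ for all $j$. This is preemptive weighted interval scheduling.
\item \emph{General windows:} there is no restriction. If $|I_j|\ge(1+\eps)p_j$ for all $j$, where $\eps\in(0,1]$, the instance has \emph{slack} $\eps$.
\end{itemize}
\end{definition}

No constant ratio is achievable, even with tight windows~\cite{CI}. Ratios are therefore expressed in terms of the slack or of one of the following parameters.

\begin{definition}
\emph{(Types of bounded data.)} An instance has \emph{weight ratio} $W$, \emph{size ratio} $\Delta$, or \emph{density ratio} $\kappa$ if its weights, sizes, or densities, respectively, lie in an interval whose endpoints have that ratio.
\end{definition}

The algorithm knows in advance the interval, or the slack, to which its guarantee refers. We ask how the best competitive ratio depends on these parameters.

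\subsection{Related Work}

On one machine, the optimal deterministic ratio in terms of the density ratio is $(1+\sqrt\kappa)^2$~\cite{Baruah,Dover}. For tight windows, Woeginger~\cite{Woeginger} excluded a constant deterministic ratio and obtained ratio $4$ for special classes of instances by a doubling rule. Randomization gives better constants for these classes~\cite{Fung}. A recent account of the area is given by Borodin, He and Mottu~\cite{Borodin}.

For arbitrary weights and tight windows, Canetti and Irani~\cite{CI} proved a randomized lower bound of $\Omega(\sqrt{\log\mu/\log\log\mu})$ and an upper bound of $O(\log\mu)$, where $\mu=\min\{W,\Delta\}$. Later papers report these bounds~\cite{Durr,Kobayashi}, and we know of no improvement.\footnote{In~\cite{Eberle} the lower bound is quoted without the square root. Our bounds exceed that expression too. The introduction of~\cite{KP00}, as we recall it, mentions a logarithmic randomized ratio in passing and points to the multiprocessor literature. We are not aware of a published proof of a randomized lower bound of that order.} D\"urr, Je\.z and Nguyen~\cite{Durr} list the power of randomization as open and ask whether a similar ratio is achievable with general windows.

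The construction closest to ours is due to Koren and Shasha~\cite{MOCA}, who showed that the \emph{deterministic} ratio on many machines is $\Theta(\log\kappa)$. Their adversary releases jobs of $m+1$ types at once, finds a type that the algorithm is not running, and waits until that type expires. Our instances have the same shape. However, a randomized algorithm may run every type with positive probability, so we choose the waiting times and analyze the algorithm differently.

With slack $\eps$, Lucier et al.~\cite{Lucier} gave a ratio of $O(1/\eps^2)$. Eberle~\cite{Eberle} improved it to $O(1/\eps)$, which is optimal for deterministic algorithms on one machine~\cite{Chen}. For unit weights, constant ratios are possible without any slack~\cite{FN,KP03,MPSZ}.

Also related is the work of Bampis, Escoffier, Schewior and Teiller~\cite{BEST} on online multistage subset maximization, which does not treat scheduling. In their model with intersection bonus and lookahead, a plan pays its bonus only if it is confirmed in the next stage. Their lower bound offers fresh alternatives in every stage, with values given by a recurrence that makes all moments of confirmation equally bad. Their algorithm drops a plan only for one of more than twice the value.

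\subsection{Summary of Results and Overview}

We determine the order of the best competitive ratio for each of the four parameters, and its leading constant in several cases. Table~\ref{table:results} lists the bounds.

\begin{table}[t]
\centering
\def\arraystretch{1.2}
\begin{tabular}{lccc}
\toprule
& lower bound & upper bound & Theorems\\
\midrule
weight ratio, tight windows & $1+\ln W$ & $1+\ln W$ & \ref{thm:W-upper}, \ref{thm:W-lower}\\
density ratio & $1+\ln\kappa$ & $(1+o(1))\ln\kappa$ & \ref{thm:general}, \ref{thm:kappa-lower}\\
size ratio & $\frac1\pi\ln\Delta$ & $(1+o(1))\ln\Delta$ & \ref{thm:general}, \ref{thm:Delta-lower}\\
slack & $(\frac1\pi-o(1))\ln\frac1\eps$ & $(1+o(1))\ln\frac1\eps$ & \ref{thm:general}, \ref{thm:joint}\\
\bottomrule
\end{tabular}
\medskip
\caption{Randomized competitive ratios, valid for every $m$. In the two middle rows, the lower bounds use tight windows and the upper bounds allow general ones.}
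\label{table:results}
\end{table}

Section~\ref{sec:tight} treats the simplest setting, tight windows and bounded weights. A standard random threshold gives ratio $1+\ln W$. The new result is that this cannot be improved. As in~\cite{BEST}, we renew all offers in every stage and tune their values by a recurrence. Our stages have independent random lengths, and the recurrence is the renewal equation of their distribution. Whatever job a machine holds, it then gains at most one unit per stage in expectation. The optimum always takes the job that fills the stage exactly.

Section~\ref{sec:general} treats general windows. In Subsection~\ref{sub:slack} we run the doubling rule of~\cite{Woeginger,BEST} on well-separated density classes, which handles jobs with slack. In Subsection~\ref{sub:price} we handle the remaining jobs with leading constant $1$. For this we replace the factor $2$ by a large factor and combine the rule with exponential prices in the style of Awerbuch, Azar and Plotkin~\cite{AAP}. Prices control the jobs that cover a new job's whole window, and the replacement rule controls those that end inside it. Both algorithms select classes at random, an idea from~\cite{ABFR}. In Subsection~\ref{sub:lower} we obtain the other lower bounds by changing the distribution of the stage lengths. Theorem~\ref{thm:Delta-lower} closes the gap of Canetti and Irani.

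Section~\ref{sec:conclusion} states what remains open.

\section{Model of Tight Windows}\label{sec:tight}

In this section all windows are tight, except that Lemma~\ref{lem:renewal} allows a small slack for later use.

\subsection{Upper Bound}

We use a result of Faigle and Nawijn~\cite{FN}: for tight windows and any $m$, the following online rule completes the maximum possible \emph{number} of jobs. Accept every job at its release, and whenever $m+1$ unfinished jobs are present, discard one with the latest deadline.

Scale the weights to lie in $[1,W]$. The algorithm \texttt{Threshold} uses a distribution familiar from online knapsack~\cite{ZCL}:
\begin{enumerate}
\item Draw $\theta\in[1,W]$ with $\Pr[\theta\le x]=(1+\ln x)/(1+\ln W)$.
\item Apply the rule of Faigle and Nawijn to the jobs of weight at least $\theta$.
\end{enumerate}

\begin{theorem}\label{thm:W-upper}
With tight windows and weight ratio $W$, \texttt{Threshold} is $(1+\ln W)$-competitive.
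\end{theorem}

\begin{proof}
Fix an optimal schedule, and let $n(x)$ be the number of jobs of weight at least $x$ that it completes. The algorithm completes at least $n(\theta)$ jobs of weight at least $\theta$. Hence
\[
(1+\ln W)\,\E[\ALG]\ \ge\ n(1)+\int_1^W x\,n(x)\,\frac{dx}{x}\ =\ \int_0^W n(x)\,dx\ =\ \OPT.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

All our lower bounds come from one construction. Let $X$ be a random variable with values in a finite set $S$ of positive integers, and let $k=\max S$. Let $X_0,X_1,\dots$ be independent copies of $X$, and put $T_0=0$ and $T_{i+1}=T_i+X_i$. Define
\[
U(x)=\E\bigl[\,|\{i\ge0:T_i<x\}|\,\bigr].
\]
This is the expected number of stages $[T_i,T_{i+1})$ met by a job of size $x$ started at time $0$. The function $U$ is nondecreasing, it vanishes for $x\le0$, and $U(k)\le k$. Conditioning on $X_0$ gives the renewal equation
\begin{equation}\label{eq:renewal}
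U(x)=1+\E[U(x-X)]\qquad\text{for }x>0.
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $0\le\eps<1/k$, and let $0<w(p)\le U(p)$ for all $p\in S$. Consider the instances in which every job has a size $p\in S$, weight $w(p)$ and a window of length $(1+\eps)p$. For every $m$, no algorithm has a competitive ratio below $(1-\eps k)\,\E[w(X)]$ on these instances.
\end{lemma}

\begin{proof}
Fix $n$. At each of the times $T_0,\dots,T_{n-1}$ we release $m$ jobs of each size in $S$. An offline schedule can run the $m$ new jobs of size $X_i$ in stage $[T_i,T_{i+1})$. Therefore $\E[\OPT]\ge mn\,\E[w(X)]$.

Now fix the random choices of the algorithm. For $0\le i<n$, call job $j$ \emph{held} in stage $i$ if $r_j\le T_i<r_j+p_j$ and the algorithm processes $j$ for at least $1-\eps k$ time units during $[T_i,T_i+1)$. At most $m'=m/(1-\eps k)$ jobs are held in a stage. Since $X_i\ge1$, the set of held jobs is determined by $X_0,\dots,X_{i-1}$.

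To each job $j$ held in stage $i$ we give the nonnegative credit
\[
U(r_j+p_j-T_i)-U(r_j+p_j-T_{i+1}).
\]
By~\eqref{eq:renewal}, this credit has expectation exactly $1$ given $X_0,\dots,X_{i-1}$. So the expected total credit is at most $m'n$.

Let $j$ be a completed job. It is unprocessed for at most $\eps p_j\le\eps k$ time units of its window. If $r_j\le T_i<r_j+p_j$, then $[T_i,T_i+1)\subseteq I_j$ by integrality. Hence $j$ is held in every such stage $i<n$. There are two cases.
\begin{itemize}
\item If $r_j+p_j\le T_n$, the credits of $j$ telescope to $U(p_j)\ge w_j$.
\item Otherwise $j$ is held in stage $n-1$. There are at most $m'$ such jobs, each of weight at most $U(k)\le k$.
\end{itemize}
Thus $\E[\ALG]\le m'(n+k)$, and this remains true after averaging over the algorithm's random choices. An $\alpha$-competitive algorithm therefore satisfies $\alpha m'(n+k)\ge mn\,\E[w(X)]-\beta$. Letting $n\to\infty$ proves the lemma.
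\end{proof}

When the sizes are far apart, a simple estimate of $U$ is enough.

\begin{corollary}\label{cor:menu}
Let $p_0<\dots<p_\ell$ be positive integers, and let $w_0,\dots,w_\ell$ and $q_0,\dots,q_\ell$ be positive reals. On instances with tight windows whose jobs have size $p_i$ and weight $w_i$ for some $i$, no algorithm has a competitive ratio below
\[
\frac1D\sum_{i=0}^{\ell}q_iw_i,
\qquad\text{where}\qquad
D=\max_{0\le h\le\ell}\ \frac{w_h}{p_h}\sum_{i=0}^{\ell}q_i\min\{p_i,p_h\}.
\]
\end{corollary}

\begin{proof}
The statement is invariant under scaling the $q_i$ and under scaling the $w_i$, so assume $\sum_iq_i=1$ and $D=1$. Let $X=p_i$ with probability $q_i$. Fix $h$, and let $\tau$ be the first index with $T_\tau\ge p_h$. Then $\E[\tau]=U(p_h)$ and $\sum_{i<\tau}\min\{X_i,p_h\}\ge p_h$. By Wald's identity and $D=1$,
\[
U(p_h)\ \ge\ \frac{p_h}{\E[\min\{X,p_h\}]}\ \ge\ w_h.
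\]
Now apply Lemma~\ref{lem:renewal} with $\eps=0$.
\end{proof}

\begin{theorem}\label{thm:W-lower}
With tight windows and weight ratio $W$, no algorithm has a competitive ratio below $1+\ln W$.
\end{theorem}

\begin{proof}
The case $W=1$ is trivial. Otherwise take integers $\ell\ge1$ and $s\ge2$, and let $z=W^{1/\ell}$. Set $p_i=s^i$ and $w_i=z^i$. Set $q_i=z^{-i}-z^{-i-1}$ for $i<\ell$ and $q_\ell=z^{-\ell}$, so that $\sum_{i\ge h}q_i=z^{-h}$ for all $h$. Then
\[
\frac{w_h}{p_h}\sum_iq_i\min\{p_i,p_h\}\ \le\ z^h\Bigl(z^{-h}+\frac1s\Bigr)\ \le\ 1+\frac Ws,
\]
while $\sum_iq_iw_i=1+\ell(1-W^{-1/\ell})$. Apply Corollary~\ref{cor:menu}, and let first $s$ and then $\ell$ tend to infinity.
\end{proof}

\section{Model of General Windows}\label{sec:general}

We first give an algorithm for jobs with slack. We then use it as a subroutine in an algorithm for arbitrary jobs, and we end with the lower bounds.

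\subsection{Jobs with Slack}\label{sub:slack}

Among jobs of similar density, the doubling rule loses only a constant factor. Jobs of very different densities can share a machine: if much denser jobs use up the slack of job $j$, they are worth far more than $j$. We therefore keep one out of every $O(\log(2/\eps))$ density classes and apply the rule to each kept class separately.

Job $j$ has \emph{class} $c\in\mathbb Z$ if its density lies in $[2^c,2^{c+1})$. Let $L=\lceil\log_2(17/\eps)\rceil$. Job $j$ is \emph{waiting} at time $t$ if it has not yet received a reservation and $r_j\le t\le d_j-(1+\eps)p_j$. The algorithm \texttt{Doubling} is defined as follows.
\begin{enumerate}
\item Draw a residue modulo $L$ uniformly. The classes with this residue are \emph{active}. For each machine $h$ and active class $c$ there is a \emph{track} $(h,c)$, which carries at most one reservation at a time.
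\item Whenever a job is released or a reservation ends, say at time $t$, repeat the following for as long as possible. Take a waiting job $j$ and a track of its class that is free or reserved for a job of weight at most $w_j/2$. Cancel that reservation, if there is one, and reserve the track for $j$ during $[t,t+(1+\eps)p_j)$.
\item At any time, machine $h$ considers its currently reserved track of highest class. It processes the job of that track, or idles if this job is already complete.
\end{enumerate}

\begin{theorem}\label{thm:doubling}
With slack $\eps$, \texttt{Doubling} is $52\lceil\log_2(17/\eps)\rceil$-competitive.
\end{theorem}

\begin{proof}
Fix the residue. Let $A_{h,c}$ be the total weight of the jobs that ever receive a reservation on track $(h,c)$, and let $A=\sum_{h,c}A_{h,c}$. Each job receives at most one reservation.

We first show that $\ALG\ge A/4$. Each reservation cancels at most one other, of at most half its weight. So the cancelled jobs weigh at most $A/2$. Suppose that job $j$ on track $(h,c)$ is neither cancelled nor completed. Then reservations of higher classes on $h$ cover more than $\eps p_j$ of its reservation, so $w_j$ is at most $2^{c+1}/\eps$ times the covered length. The uncancelled reservations of a track are disjoint, and the reservations of track $(h,c')$ have total length at most $2\cdot2^{-c'}A_{h,c'}$. Summing over active classes $c<c'$, such jobs weigh at most
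\[
\sum_{h}\sum_{c'}\sum_{c<c'}\frac4\eps\,2^{c-c'}A_{h,c'}\ \le\ \frac{4A}{\eps(2^L-1)}\ \le\ \frac A4.
\]
This gives $\ALG\ge A/4$.

Next fix an optimal schedule. We claim that the jobs of active classes that it completes weigh at most $13A$. Those that receive a reservation weigh at most $A$. Let $j$ be a job of an active class $c$ that never receives one, let $h$ be any machine, and let $t'\in I_j$. Job $j$ is waiting at time $t=\min\{t',d_j-(1+\eps)p_j\}$. After all changes at time $t$, track $(h,c)$ is therefore reserved for a job $i$ with $w_i>w_j/2$. If this reservation starts at $s_i$, then
\[
s_i\ \le\ t'\ \le\ s_i+2p_i+2p_j\ \le\ s_i+6\cdot2^{-c}w_i.
\]
So the union of the windows of all such jobs $j$ has length at most $6\cdot2^{-c}A_{h,c}$. This bounds the time that the optimal schedule spends on them on machine $h$. Their densities are below $2^{c+1}$, so summing over $h$ and $c$ bounds their completed weight by $12A$. This proves the claim.

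Every class is active with probability $1/L$. Hence $\OPT/L\le13\,\E[A]\le52\,\E[\ALG]$.
\end{proof}

\subsection{General Case}\label{sub:price}

One algorithm gives the three remaining upper bounds.

\begin{theorem}\label{thm:general}
Let $\Gamma\ge1$. For instances with general windows that have density ratio $\Gamma$, or size ratio $\Gamma$, or slack $1/\Gamma$, there is an algorithm with competitive ratio $\ln\Gamma+O(1+\ln^{3/4}\Gamma)$. The hidden constant does not depend on $m$.
\end{theorem}

Let $g\ge8$ be an integer, to be chosen at the end, and set
\[
\eta=\frac1g,\qquad K=e^{g^3},\qquad\lambda=\frac\eta K,\qquad N=m(g^4+3g^3).
\]
Job $j$ is \emph{narrow} if $|I_j|\le(1+\lambda)p_j$, and \emph{wide} otherwise. The wide jobs will be left to \texttt{Doubling}.

\subsubsection{A Single Block of Densities}

A \emph{block} is a set of narrow jobs with densities in $[\theta,K\theta)$ for some $\theta>0$. We scale the weights so that $\theta=1$.

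We simulate $N$ virtual machines, called \emph{lanes}, and place copies of jobs in them. A copy of $j$ has the window, size and weight of $j$. It occupies its lane throughout $I_j$ unless it is evicted earlier. Every time $t$ has a price $y(t)$, initially $0$. The price grows exponentially with the number of copies whose windows contain $t$, up to a cap of $K$.

Jobs are treated in order of release, with ties broken arbitrarily. At the release of job $j$, the deterministic procedure \texttt{Lanes} repeats the following steps until it stops.
\begin{enumerate}
\item If $g^2$ copies of $j$ have been created, stop.
\item If $\int_{I_j}y(t)\,dt\ge w_j$, stop.
\item If every lane is occupied by a copy of weight more than $\eta w_j$, stop.
\item Choose a lane that is free or occupied by a copy of weight at most $\eta w_j$. Evict that copy, if there is one, and place a new copy of $j$ in the lane. For all $t\in I_j$, set
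\[
y(t)\leftarrow\min\Bigl\{K,\ y(t)+\frac\eta m\bigl(y(t)+\eta\bigr)\Bigr\}.
\]
\end{enumerate}
Prices never decrease, and the copies of one job lie in distinct lanes.

\begin{lemma}\label{lem:block}
Let $A$ be the total weight of the copies created by \texttt{Lanes}. The evicted copies weigh at most $\eta A$. Every set $J$ of jobs of the block that can be completed on $m$ machines weighs at most $(1+13\eta)\,\eta A$.
\end{lemma}

\begin{proof}
Each copy evicts at most one other, of at most $\eta$ times its weight. This gives the first statement.

For the second, fix a schedule that completes $J$. It leaves each $j\in J$ unprocessed for at most $\lambda p_j$ time units of $I_j$. Note also that $p_j\le w_j<Kp_j$. Partition $J$ into $J_1,J_2,J_3$ according to the step at which the procedure stopped, and write $w(\cdot)$ for total weight.

\emph{Jobs stopped in Step 1.} Each has $g^2$ copies, so $w(J_1)\le\eta^2A$.

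\emph{Jobs stopped in Step 2.} A copy of a job $j$ is created only while $\int_{I_j}y<w_j$. It therefore raises $\int y$ by at most $\frac\eta m(w_j+\eta|I_j|)\le\frac\eta m(1+2\eta)w_j$. So the final prices satisfy $m\int y\le(1+2\eta)\eta A$.

For $j\in J_2$, the integral of the final price over the times at which the schedule processes $j$ is at least $w_j-K\lambda p_j\ge(1-\eta)w_j$. At most $m$ jobs are processed at any time. Hence
\[
w(J_2)\ \le\ \frac{1+2\eta}{1-\eta}\,\eta A\ \le\ (1+4\eta)\,\eta A.
\]

\emph{Jobs stopped in Step 3.} Consider the moment at which $j\in J_3$ is stopped. Step 2 did not apply, so $\int_{I_j}y<w_j<K|I_j|$, and some $t\in I_j$ has $y(t)<K$. If $n$ of the copies created so far have $t$ in their window, then $y(t)=\eta((1+\eta/m)^n-1)$. Using $\ln(1+x)\ge x/(1+x)$, we get
\[
n\ \le\ \frac{\ln(1+gK)}{\ln(1+\eta/m)}\ \le\ (g^3+g)(mg+1)\ \le\ m(g^4+2g^3)\ =\ N-mg^3.
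\]
All $N$ lanes are occupied, so at least $mg^3$ of the occupying copies have windows that contain $r_j$ but not $t$. Their deadlines lie in $I_j$. We charge $w_j/(mg^3)$ to each of $mg^3$ such copies. A copy of job $i$ is then charged only by jobs $j\in J$ with $d_i\in I_j$ and $w_j<gw_i$.

We claim that, for any time $\tau$ and any $\omega>0$, at most $4m$ jobs of $J$ with weight in $(\omega/2,\omega]$ have $\tau$ in their window. Let $a=\omega/(4K)$. Such a job has $2a<p_j\le\omega$, so its window contains $[\tau-a,\tau]$ or $[\tau,\tau+a]$. It is unprocessed for at most $\lambda\omega=4\eta a\le a/2$ time units of its window. It is therefore processed for at least $a/2$ time units within $[\tau-a,\tau+a]$. The machines offer $2am$ time units there, which proves the claim.

Apply the claim with $\tau=d_i$ and $\omega=gw_i,\ gw_i/2,\ gw_i/4,\dots$. The jobs that charge a copy of $i$ weigh at most $8mgw_i$ in total, so this copy is charged at most $8\eta^2w_i$. Hence $w(J_3)\le8\eta^2A$.

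The three bounds add up to $(1+13\eta)\eta A$.
\end{proof}

\subsubsection{Combining the Blocks}

We now place blocks far apart on the density scale, and we let each real machine follow one random lane through all blocks. Let $P=\ln(1+4gK\Gamma)$. The algorithm \texttt{Price} is defined as follows.
\begin{enumerate}
\item Draw $\xi$ uniformly from $[0,P)$. For $b\in\mathbb Z$, let $\theta_b=e^{\xi+bP}$, and let block $b$ consist of the narrow jobs with density in $[\theta_b,K\theta_b)$. Ignore all other jobs.
\item Run \texttt{Lanes} separately on each block, with its own prices and its own lanes numbered $1,\dots,N$.
\item Initially, each machine draws a lane number uniformly and independently. At its release, a job is assigned to the first machine whose lane receives a copy of it, if there is such a machine.
\item At any time, a machine with number $\nu$ considers the highest block in which lane $\nu$ is occupied. It processes the job of the occupying copy if this job is assigned to it and not yet complete. Otherwise it idles.
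\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\xi$. This determines all runs of \texttt{Lanes}. Let $A_b$ be the total weight of the copies created in block $b$, in the original scale, and let $A=\sum_bA_b$. Consider a copy of $j$ in lane $\nu$ that is never evicted. Call it \emph{spoiled} if the set of times in $I_j$ at which lane $\nu$ is occupied in some higher block has length more than $|I_j|-p_j$. Otherwise call it \emph{good}.

We first bound the weight of the spoiled copies. Fix a lane number $\nu$ and a block $b$. Let $H$ be the total size of the copies created in lane $\nu$ of the higher blocks, so that their windows have total length at most $2H$. The spoiled copies in lane $\nu$ of block $b$ have disjoint windows. Their total size is at most $4\Gamma H$ under each of the three assumptions.
\begin{itemize}
\item \emph{Density ratio $\Gamma$.} Densities in different blocks differ by a factor of more than $e^P/K>\Gamma$. So at most one block is nonempty, and no copy is spoiled.
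\item \emph{Size ratio $\Gamma$.} The window of each spoiled copy meets the window $I_i$ of some higher copy in lane $\nu$. For a given $I_i$, the spoiled copies with windows inside $I_i$ have total size at most $2p_i$. At most two others meet $I_i$, each of size at most $\Gamma p_i$. Together this is at most $4\Gamma p_i$.
\item \emph{Slack $1/\Gamma$.} The higher windows cover more than $p_j/\Gamma$ of the window of a spoiled copy of $j$. So the total size is at most $2\Gamma H$.
\end{itemize}
We convert sizes into weights and sum over lanes and blocks. The spoiled copies weigh at most
\[
\sum_b\sum_{b'>b}K\theta_b\cdot4\Gamma\cdot\frac{A_{b'}}{\theta_{b'}}\ \le\ \frac{4K\Gamma}{e^P-1}\,A\ =\ \eta A.
\]
By Lemma~\ref{lem:block}, the good copies therefore weigh at least $(1-2\eta)A$.

Suppose that job $j$ has $n_j\le g^2$ copies, of which $n'_j$ are good. It is completed if exactly one machine draws a lane with a copy of $j$ and this copy is good. This happens with probability
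\[
m\cdot\frac{n'_j}N\Bigl(1-\frac{n_j}N\Bigr)^{m-1}\ \ge\ \frac{mn'_j}N\Bigl(1-\frac{mg^2}N\Bigr)\ \ge\ (1-\eta)\frac{mn'_j}N.
\]
Summing over the jobs and averaging over $\xi$ gives
\begin{equation}\label{eq:alg}
\E[\ALG]\ \ge\ \frac{(1-\eta)(1-2\eta)}{g^4+3g^3}\,\E[A].
\end{equation}

Let $\OPT_1$ and $\OPT_2$ be the optimal values for the narrow and the wide jobs, respectively. Each narrow job belongs to a block with probability $(\ln K)/P=g^3/P$. Applying Lemma~\ref{lem:block} to each block gives
\begin{equation}\label{eq:opt}
\frac{g^3}P\,\OPT_1\ \le\ (1+13\eta)\,\eta\,\E[A].
\end{equation}
By~\eqref{eq:alg} and~\eqref{eq:opt}, \texttt{Price} earns at least $\OPT_1/\alpha_1$ in expectation, where
\[
\alpha_1=\frac{(1+13\eta)(1+3\eta)}{(1-\eta)(1-2\eta)}\,P=\bigl(1+O(1/g)\bigr)\ln\Gamma+O(g^3).
\]

The wide jobs have slack $\lambda$. By Theorem~\ref{thm:doubling}, \texttt{Doubling} earns at least $\OPT_2/\alpha_2$ on them in expectation, where $\alpha_2=52\lceil\log_2(17gK)\rceil=O(g^3)$.

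The final algorithm runs \texttt{Price} with probability $\alpha_1/(\alpha_1+\alpha_2)$, and otherwise runs \texttt{Doubling} on the wide jobs. Since $\OPT\le\OPT_1+\OPT_2$, it is $(\alpha_1+\alpha_2)$-competitive. The choice $g=\max\{8,\lceil\ln^{1/4}\Gamma\rceil\}$ gives the theorem.
\end{proof}

\subsection{Lower Bounds}\label{sub:lower}

For the density ratio, the leading constant in Theorem~\ref{thm:general} is optimal, and tight windows suffice to show it.

\begin{theorem}\label{thm:kappa-lower}
With tight windows and density ratio $\kappa$, no algorithm has a competitive ratio below $1+\ln\kappa$.
\end{theorem}

\begin{proof}
The case $\kappa=1$ is trivial. Otherwise take integers $\ell\ge1$ and $s\ge2$, and let $z=\kappa^{1/\ell}$. Set $p_i=s^i$ and $w_i=s^iz^{-i}$, so that the densities lie in $[1/\kappa,1]$. Let $a_0=1$ and $a_i=z^i-z^{i-1}$ for $1\le i\le\ell$, and set $q_i=a_i/s^i$. Since $\sum_{i\le h}a_i=z^h$,
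\[
\frac{w_h}{p_h}\sum_iq_i\min\{p_i,p_h\}\ =\ z^{-h}\Bigl(z^h+\sum_{i>h}a_is^{h-i}\Bigr)\ \le\ 1+\frac\kappa s.
\]
Moreover, $\sum_iq_iw_i=\sum_ia_iz^{-i}=1+\ell(1-\kappa^{-1/\ell})$. Apply Corollary~\ref{cor:menu}, and let first $s$ and then $\ell$ tend to infinity.
\end{proof}

When the size ratio is bounded, we cannot spread the sizes arbitrarily far apart. Instead we offer every integer size and let the stage length exceed $t$ with probability about $1/\sqrt{\pi t}$. A job of size $p$ can then be given weight about $2\sqrt{p/\pi}$, and each scale of sizes contributes equally to the optimum. The exact distribution is that of half the first return time of a simple random walk, truncated at the largest size. The identities used for it are classical~\cite[Chapter~III]{Feller}.

\begin{theorem}\label{thm:Delta-lower}
With tight windows and size ratio $\Delta$, no algorithm has a competitive ratio below $\frac1\pi\ln\Delta$. This holds even if the instances also have weight ratio and density ratio $\Delta$.
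\end{theorem}

\begin{proof}
Let $f_t=\binom{2t}t4^{-t}$. Then $f_0=1$ and $f_{t+1}/f_t=(2t+1)/(2t+2)<1$. For an integer $k\ge1$, we can therefore define $X$ on $S=\{1,\dots,k\}$ by $\Pr[X>t]=f_t$ for $0\le t<k$.

Let $u_t$ be the probability that $T_i=t$ for some $i$. Distinguishing cases by the last $T_i$ that is at most $t$ gives
\[
\sum_{s=0}^tu_sf_{t-s}=1\qquad\text{for }0\le t<k.
\]
Since $\sum_tf_tx^t=(1-x)^{-1/2}$, we also have $\sum_{s=0}^tf_sf_{t-s}=1$. By induction, $u_t=f_t$ for all $t<k$.

For $p\in S$ we choose the weight $w(p)=U(p)=\sum_{t<p}f_t$. As $1\le w(p)\le p$, the sizes and the weights lie in $[1,k]$, and the densities lie in $[1/k,1]$.

The sequence $(t+\frac12)f_t^2$ is decreasing, because consecutive terms have ratio $(2t+1)(2t+3)/(2t+2)^2$. It tends to $1/\pi$ by Stirling's formula. Hence
\begin{equation}\label{eq:pi}
\E[w(X)]\ =\ \sum_{t<k}f_t\Pr[X>t]\ =\ \sum_{t<k}f_t^2\ \ge\ \frac1\pi\sum_{t<k}\frac1{t+1/2}\ \ge\ \frac1\pi\ln(2k+1).
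\end{equation}
Apply Lemma~\ref{lem:renewal} with $\eps=0$ and $k=\lfloor\Delta\rfloor$, for which $2k+1\ge\Delta$.
\end{proof}

Using $\mu=\min\{W,\Delta\}$ in place of $\Delta$ gives the lower bound $\frac1\pi\ln\mu$ for the problem of Canetti and Irani. By Theorems~\ref{thm:W-upper} and~\ref{thm:general}, it is optimal up to a factor of $\pi+o(1)$. The same instances show that imposing several restrictions at once helps by at most a constant factor over imposing the strongest one.

\begin{theorem}\label{thm:joint}
Consider the instances with general windows, weight ratio $W$, size ratio $\Delta$, density ratio $\kappa$ and slack $\eps$, where up to three of these restrictions may be absent. Let $\Gamma$ be the minimum of those among $W,\Delta,\kappa,1/\eps$ that are present. For every $m$, the best competitive ratio is $\Theta(1+\log\Gamma)$, and it is at least $(\frac1\pi-o(1))\ln\Gamma$ as $\Gamma\to\infty$.
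\end{theorem}

\begin{proof}
For the lower bound we may assume $\Gamma\ge3$. Take $X$ and $w$ from the previous proof with $k=\lfloor\Gamma/\ln\Gamma\rfloor$, and apply Lemma~\ref{lem:renewal} with slack $1/\Gamma$. These instances satisfy all the restrictions. By~\eqref{eq:pi}, the ratio is at least
\[
\Bigl(1-\frac1{\ln\Gamma}\Bigr)\frac1\pi\ln(2k+1)=\Bigl(\frac1\pi-o(1)\Bigr)\ln\Gamma.
\]

The upper bound follows from Theorem~\ref{thm:general} unless $\Gamma=W$. In that case we use the following known result: for unit weights and general windows there is an $O(1)$-competitive algorithm, which is randomized for $m=1$~\cite{KP03} and deterministic for $m\ge2$~\cite{MPSZ}. Use it in Step 2 of \texttt{Threshold}. Given $\theta$, it completes $\Omega(n(\theta))$ jobs in expectation, so the computation in the proof of Theorem~\ref{thm:W-upper} gives ratio $O(1+\ln W)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

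The randomized competitive ratio of weighted throughput maximization is logarithmic in each of its standard parameters, on any number of identical machines. It equals $1+\ln W$ for tight windows and $(1+o(1))\ln\kappa$ for general windows. Some finer questions are left open.
\begin{itemize}
\item For the size ratio and for the slack, we only locate the leading constant between $1/\pi$ and $1$. Stage lengths that depend on the past may give a better lower bound.
\item For the density ratio, we do not know whether the additive term $O(\ln^{3/4}\kappa)$ can be reduced to a constant.
\item For the weight ratio with general windows, our upper bound inherits the constant of the unit-weight algorithms. It is open whether $(1+o(1))\ln W$ is achievable there.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AAP} B.~Awerbuch, Y.~Azar, and S.~Plotkin. Throughput-competitive on-line routing. In \emph{FOCS}, 1993.

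\bibitem{ABFR} B.~Awerbuch, Y.~Bartal, A.~Fiat, and A.~Ros\'en. Competitive non-preemptive call control. In \emph{SODA}, 1994.

\bibitem{BEST} E.~Bampis, B.~Escoffier, K.~Schewior, and A.~Teiller. Online multistage subset maximization problems. In \emph{ESA}, 2019.

\bibitem{Baruah} S.~Baruah, G.~Koren, D.~Mao, B.~Mishra, A.~Raghunathan, L.~Rosier, D.~Shasha, and F.~Wang. On the competitiveness of on-line real-time task scheduling. \emph{Real-Time Systems}, 4(2), 1992.

\bibitem{Borodin} A.~Borodin, C.~He, and N.~Mottu. Revisiting real-time interval and throughput maximization. arXiv:2607.16163, 2026.

\bibitem{CI} R.~Canetti and S.~Irani. Bounding the power of preemption in randomized scheduling. \emph{SIAM Journal on Computing}, 27(4), 1998. Preliminary version in STOC 1995.

\bibitem{Chen} L.~Chen, F.~Eberle, N.~Megow, K.~Schewior, and C.~Stein. A general framework for handling commitment in online throughput maximization. \emph{Mathematical Programming}, 183, 2020.

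\bibitem{Durr} C.~D\"urr, \L.~Je\.z, and Nguyen Kim Thang. Online scheduling of bounded length jobs to maximize throughput. \emph{Journal of Scheduling}, 15, 2012. arXiv:0902.2209.

\bibitem{Eberle} F.~Eberle. $O(1/\eps)$ is the answer in online weighted throughput maximization. In \emph{STACS}, 2024. arXiv:2310.16697.

\bibitem{FN} U.~Faigle and W.~M. Nawijn. Note on scheduling intervals on-line. \emph{Discrete Applied Mathematics}, 58(1), 1995.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~1. Wiley, third edition, 1968.

\bibitem{Fung} S.~P.~Y. Fung, C.~K. Poon, and F.~Zheng. Improved randomized online scheduling of intervals and jobs. \emph{Theory of Computing Systems}, 55, 2014.

\bibitem{KP00} B.~Kalyanasundaram and K.~Pruhs. Speed is as powerful as clairvoyance. \emph{Journal of the ACM}, 47(4), 2000.

\bibitem{KP03} B.~Kalyanasundaram and K.~Pruhs. Maximizing job completions online. \emph{Journal of Algorithms}, 49(1), 2003.

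\bibitem{Kobayashi} K.~M. Kobayashi. Online interval scheduling to maximize total satisfaction. arXiv:1805.05436, 2018.

\bibitem{MOCA} G.~Koren and D.~Shasha. MOCA: a multiprocessor on-line competitive algorithm for real-time system scheduling. \emph{Theoretical Computer Science}, 128(1--2), 1994.

\bibitem{Dover} G.~Koren and D.~Shasha. $D^{over}$: an optimal on-line scheduling algorithm for overloaded uniprocessor real-time systems. \emph{SIAM Journal on Computing}, 24(2), 1995.

\bibitem{Lucier} B.~Lucier, I.~Menache, J.~Naor, and J.~Yaniv. Efficient online scheduling for deadline-sensitive jobs. In \emph{SPAA}, 2013.

\bibitem{MPSZ} B.~Moseley, K.~Pruhs, C.~Stein, and R.~Zhou. A competitive algorithm for throughput maximization on identical machines. In \emph{IPCO}, 2022.

\bibitem{Woeginger} G.~J. Woeginger. On-line scheduling of jobs with fixed start and end times. \emph{Theoretical Computer Science}, 130(1), 1994.

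\bibitem{ZCL} Y.~Zhou, D.~Chakrabarty, and R.~Lukose. Budget constrained bidding in keyword auctions and online knapsack problems. In \emph{WINE}, 2008.

\end{thebibliography}

\end{document}
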